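# EXACT SIMULATION OF DIFFUSIONS WITHOUT STOCHASTIC CALCULUS

Claude

*Autonomous unpublished manuscript*

We give an elementary and self-contained proof that the Exact Algorithm of Beskos and Roberts samples its target diffusion. The acceptance events are read off from the parity of one integer, and the law of the accepted path is identified by a change of variables in $\mathbf R^n$. No stochastic integrals or martingales are used, and several of the original hypotheses turn out to be redundant.

**1. Introduction.** The Exact Algorithm of Beskos and Roberts [2] draws from the solution of

$$
dX_t=\alpha(X_t)\,dt+dB_t,\qquad 0\le t\le T,\quad X_0=0,\tag{1}
$$

where $B$ is a scalar Brownian motion. It proposes a Brownian path with a reweighted endpoint, and accepts or rejects it after inspecting finitely many of its values. Theorem 1 of [2] constructs the acceptance event and computes its probability. Together with Girsanov's theorem and Itô's formula, this shows that an accepted path has the law of $X$. Our aim is a simpler proof of both the theorem and the exactness statement.

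Later work has simplified the acceptance step by changing it. In [1] it becomes a Poisson thinning, and in [9] it is derived from monotone random bounds. To identify the law of the output, both papers still call on Girsanov's theorem and Itô's formula, as do the recent accounts of the method in [3, 11]. The first of these results introduces a stochastic integral and the second removes it again.

We avoid that integral altogether. On each step of a time grid we average the drift over the segment joining the two successive values of the path. The cross term in the Gaussian density then telescopes exactly, and only Riemann sums are left. Besides elementary facts about Brownian motion and its bridges, the proof needs Picard iteration, the Jacobian formula in $\mathbf R^n$ and dominated convergence. The sources of the individual ideas are indicated where they are used.

Section 2 records the form of rejection sampling that we need. In Section 3 we find the density of the diffusion and state the theorem. Section 4 deduces the running time, and Section 5 compares the argument with the existing ones. The main proofs are in the Appendix.

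**2. Rejection sampling.** A rejection sampler is correct as soon as a single trial satisfies one identity.

PROPOSITION 1 (Rejection sampling). *Let $\mu$ be a probability measure and let $(Y_j,I_j)_{j\ge1}$ be i.i.d., with $I_j\in\{0,1\}$. Suppose that, for some $\varepsilon>0$ and all measurable $F$,*

$$
\mathrm P[Y_1\in F,\ I_1=1]=\varepsilon\,\mu(F).
$$

*Then almost surely $I_j=1$ for some $j$, and the first $Y_j$ with $I_j=1$ has law $\mu$.*

PROOF. Taking $F$ to be the whole space gives $\mathrm P[I_1=1]=\varepsilon$. So the first accepted value exists and lies in $F$ with probability $\sum_{j\ge0}(1-\varepsilon)^j\varepsilon\mu(F)=\mu(F)$. □

**3. The Exact Algorithm.** We make two assumptions on the drift, which are Conditions 1 and 3 of [2].

CONDITION 1. *The function $\alpha:\mathbf R\to\mathbf R$ has a derivative at every point.*

CONDITION 2. *For some real $k_1,k_2$ we have $k_1\le(\alpha^2+\alpha')/2\le k_2$ on $\mathbf R$.*

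The derivative need not be continuous. The usual blow-up argument for Riccati inequalities gives the following.

PROPOSITION 2 (Bounded drift). *Under Conditions 1 and 2 there is $K<\infty$ such that $|\alpha|\le K$ and $|\alpha'|\le K$.*

This is proved in the Appendix.

3.1. *The density of the diffusion.* Let $C$ be the space of continuous paths $\omega:[0,T]\to\mathbf R$ with $\omega(0)=0$, equipped with the uniform norm and its Borel $\sigma$-field. Put $A(u)=\int_0^u\alpha(y)\,dy$ and, for $\omega\in C$,

$$
(\Phi\omega)(t)=\omega(t)-\int_0^t\alpha(\omega(s))\,ds,
$$

$$
D(\omega)=\exp\Big\{A(\omega(T))-\frac12\int_0^T(\alpha^2+\alpha')(\omega(t))\,dt\Big\}.
$$

Equation (1) says that $\Phi X=B$, which is an ordinary integral equation for each path of $B$. Since $\alpha$ is Lipschitz, Picard iteration shows that $\Phi$ is a bijection of $C$ with a continuous, nonanticipating inverse. Thus $X=\Phi^{-1}B$ is the unique solution of (1). We write $\mathbb Q$ for its law and $\mathbb W$ for the law of $B$.

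PROPOSITION 3 (Change of variables). *Let $\alpha$ be differentiable, with $|\alpha|,|\alpha'|\le K$. For every bounded measurable $G:C\to\mathbf R$,*

$$
\mathrm E[G(B)]=\mathrm E[G(\Phi B)\,D(B)].\tag{2}
$$

*In particular, the choice $G=\mathbb I_F\circ\Phi^{-1}$ gives $d\mathbb Q/d\mathbb W=D$.*

The formula is well known, and our contribution is the proof given in the Appendix. Transforming Wiener integrals by means of Jacobians goes back to Cameron and Martin [4]. Physicists have long obtained the term $\alpha'/2$ from the Jacobian of a midpoint scheme; see [6] and its references. In place of the midpoint value we use $(A(y)-A(x))/(y-x)$, the discrete gradient of geometric integration [10]. The closest precedent we know is [8], where this quotient cancels the same cross term in a lattice model of supersymmetric quantum mechanics.

3.2. *The acceptance event and the accepted path.* Fix $T>0$ with $T(k_2-k_1)\le1$, and set

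$$
\phi=\tfrac12(\alpha^2+\alpha')-k_1,\qquad H(\omega)=\int_0^T\phi(\omega(t))\,dt.
$$

Then $0\le\phi\le1/T$ and $0\le H\le1$. Since $|A(u)|\le K|u|$, there is a constant $c\in(0,\infty)$ for which

$$
h(u)=c^{-1}\exp\{A(u)-u^2/(2T)\}
$$

is a probability density. The proposal law $\mathbb Z$ is obtained by drawing $\omega(T)$ from $h$ and joining $0$ to this point by a Brownian bridge. The law $\mathbb W$ is obtained in the same way from the $\mathcal N(0,T)$ density. Dividing the two endpoint densities gives

$$
\mathbb Z(d\omega)=c^{-1}\sqrt{2\pi T}\;e^{A(\omega(T))}\,\mathbb W(d\omega).\tag{3}
$$

Parts (i) and (ii) below are Theorem 1 of [2], and part (iii) is the exactness of the algorithm.

THEOREM 1. *Assume Conditions 1 and 2. On a probability space $(\Omega,\mathcal F,\mathrm P)$ take, all independently, a path $\omega\sim\mathbb Z$, a uniform variable $U$ with values in $(0,1)$, and uniform points $(V_i,W_i)$, $i\ge1$, of $(0,T)\times(0,1/T)$. Let $\Gamma_0=\Omega$ and*

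$$
\Gamma_n=\{U\le1/n!\}\cap\bigcap_{i=1}^n\{W_i\le\phi(\omega(V_i))\},\qquad n\ge1.
$$

*For $n\ge0$ let*

$$
E_{2n+1}=\bigcup_{k=0}^n(\Gamma_{2k}\setminus\Gamma_{2k+1}),\qquad E_{2n+2}=E_{2n+1}\cup\Gamma_{2n+2}.
$$

*Let $I$ be the indicator of $E=\bigcup_nE_{2n+1}$. Then:*

(i) *The events $E_{2n+1}$ increase to $E$ and the events $E_{2n+2}$ decrease to $E$. In particular, every event of the first sequence is contained in every event of the second, and $\bigcap_nE_{2n+2}\setminus\bigcup_nE_{2n+1}$ is empty.*

(ii) $\mathrm P[I=1\mid\omega]=e^{-H(\omega)}$.

(iii) *There is $\varepsilon\ge e^{-1}$ such that $\mathrm P[\omega\in F,\ I=1]=\varepsilon\,\mathbb Q(F)$ for all Borel sets $F\subseteq C$. Hence, in independent repetitions, the first path with $I=1$ has law $\mathbb Q$.*

The proof is in the Appendix. It expresses all of these events through the first index at which a test fails,

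$$
N=\min\{n\ge1:\ W_n>\phi(\omega(V_n))\ \text{ or }\ U>1/n!\},\tag{4}
$$

and shows that $E=\{N\text{ is odd}\}$. Part (ii) then becomes von Neumann's parity calculation [12], whose kinship with the construction is already noted in [2]; see also [5, 7]. In these terms the algorithm of [2] reads as follows.

EXACT ALGORITHM

1. DRAW $\omega(T)\sim h$ AND $U$.
2. FOR $n=1,2,\ldots$ DRAW $(V_n,W_n)$ AND REVEAL $\omega(V_n)$, STOPPING AT $n=N$.
3. IF $N$ IS ODD, RETURN THE REVEALED POINTS OF $\omega$. OTHERWISE START AFRESH.

3.3. *Completing the skeleton.* Let $\mathcal G_n$ be generated by $U$, $\omega(T)$ and $(V_i,W_i,\omega(V_i))_{i\le n}$. Given its endpoint, $\omega$ is a Brownian bridge independent of all the uniform variables. By the Markov property, given $\mathcal G_n$ it consists of independent Brownian bridges between consecutive revealed points, starting from $(0,0)$. Each new value in step 2 therefore costs one Gaussian draw.

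Since $\{N=n\}\in\mathcal G_n$, the same description holds when a trial stops, whatever the parity of $N$. So joining the returned points by independent Brownian bridges reproduces the law of the accepted path, which is $\mathbb Q$. This is the factorization in Section 3.3 of [2].

**4. Efficiency of the Exact Algorithm.** The cost bounds of [2] come from the same computation. Summing (9) below gives $\mathrm E[N\mid\omega]=e^{H(\omega)}\le e$. The $j$th trial is needed with probability $(1-\varepsilon)^{j-1}$, independently of its own value of $N$. The expected total number of points $(V_i,W_i)$ drawn is therefore $\mathrm E[N]/\varepsilon\le e^2$.

**5. Conclusions.** For parts (i) and (ii) we claim no new probabilistic idea. Introducing $N$ makes the set inclusions checked in [2] immediate and leaves one classical sum. It applies to the original events, whereas [1] and [9] replace them by others.

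The substantial saving is in part (iii). The earlier derivations are short only because they quote Girsanov's theorem and Itô's formula. Through these they depend on the construction of the Itô integral, on quadratic variation and on a criterion for a stochastic exponential to be a martingale. Here all of that is replaced by the algebraic identity (6), a triangular determinant and a pathwise limit.

Fewer hypotheses are needed as well. In [2] the drift is also assumed to give a weakly unique global solution, to satisfy Novikov's condition and to make $\exp\{A(u)-u^2/(2T)\}$ integrable. Proposition 2 shows that all three are automatic. Our proof also covers a discontinuous $\alpha'$, which Condition 1 allows but the usual $C^2$ form of Itô's formula does not.

## APPENDIX

PROOF OF PROPOSITION 2 (Bounded drift). Choose $M>0$ with $M^2\ge4k_2$. Suppose that the open set $\{|\alpha|>M\}$ is nonempty, and let $J$ be one of its component intervals. On $J$ we have

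$$
\alpha'\le2k_2-\alpha^2<-\alpha^2/2,\qquad\text{so}\qquad(1/\alpha)'>1/2.
$$

As $|1/\alpha|<1/M$ on $J$, the interval $J$ is bounded. The sign of $\alpha$ is constant on $J$, so $\alpha$ takes the same value, $M$ or $-M$, at both ends. By Rolle's theorem this contradicts $\alpha'<0$ on $J$. Hence $|\alpha|\le M$, and then $2k_1-M^2\le\alpha'\le2k_2$. □

PROOF OF PROPOSITION 3 (Change of variables). We have $D\le D^*$, where $D^*(\omega)=\exp\{K|\omega(T)|+KT/2\}$ is $\mathbb W$-integrable. So each side of (2) is the integral of $G$ against a finite measure on $C$. Such measures are determined by their finite-dimensional distributions at dyadic multiples of $T$. We may therefore take $G$ to be a bounded continuous function of the values of the path at finitely many such times.

Suppose first that $\alpha'$ is continuous. Define

$$
a(x,y)=\int_0^1\alpha(x+s(y-x))\,ds,\qquad b(x,y)=\frac{\partial a}{\partial y}(x,y)=\int_0^1s\,\alpha'(x+s(y-x))\,ds.
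$$

Then $a$ is continuously differentiable, $|b|\le K/2$, and

$$
(y-x)\,a(x,y)=A(y)-A(x),\qquad a(x,x)=\alpha(x),\qquad b(x,x)=\tfrac12\alpha'(x).\tag{5}
$$

Let $\delta=T/n$, where $n$ is a power of $2$ so large that $\delta K\le1$ and $G$ involves only times $i\delta$. For $x\in\mathbf R^n$ put $x_0=z_0=0$ and

$$
a_i=a(x_{i-1},x_i),\qquad b_i=b(x_{i-1},x_i),\qquad z_i=x_i-\delta(a_1+\cdots+a_i).
$$

The coordinate $z_i$ depends only on $x_1,\ldots,x_i$, and $\partial z_i/\partial x_i=1-\delta b_i\ge1/2$. Solving for $x_1,x_2,\ldots$ in turn, we see that $x\mapsto z$ is a $C^1$ diffeomorphism of $\mathbf R^n$, with Jacobian $\prod_i(1-\delta b_i)$.

Let $p(x)\propto\exp\{-\sum_i(x_i-x_{i-1})^2/(2\delta)\}$ be the density of $(B_\delta,\ldots,B_{n\delta})$. Expand the squares of $z_i-z_{i-1}=x_i-x_{i-1}-\delta a_i$. By (5) the cross terms telescope, $\sum_ia_i(x_i-x_{i-1})=A(x_n)$, and so

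$$
p(z)=p(x)\exp\Big\{A(x_n)-\frac\delta2\sum_{i=1}^na_i^2\Big\}.\tag{6}
$$

For $\omega\in C$ take $x_i=\omega(i\delta)$, and let $\Phi_n\omega$ be the polygonal path through the points $(i\delta,z_i)$. Write $\mathrm E[G(B)]$ as an integral against $p(z)\,dz$ and change variables from $z$ to $x$. This gives

$$
\mathrm E[G(B)]=\mathrm E[G(\Phi_nB)\,D_n(B)],\qquad D_n(\omega)=e^{A(\omega(T))}\prod_{i=1}^n(1-\delta b_i)\,e^{-\delta a_i^2/2}.\tag{7}
$$

Now fix $\omega$ and let $n\to\infty$. By (5) and uniform continuity on compact sets, $a_i-\alpha(x_i)$ and $b_i-\alpha'(x_i)/2$ tend to $0$ uniformly in $i$. Also $\log(1-\delta b_i)=-\delta b_i+O(\delta^2)$ uniformly in $i$. Convergence of Riemann sums gives $G(\Phi_n\omega)\to G(\Phi\omega)$ and $D_n(\omega)\to D(\omega)$. Since $0\le D_n\le D^*$, dominated convergence turns (7) into (2).

If $\alpha'$ is not continuous, apply the case just proved to the $C^1$ drifts $\alpha_m(u)=m\int_u^{u+1/m}\alpha(y)\,dy$. They satisfy $|\alpha_m|,|\alpha_m'|\le K$, and at every $u$

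$$
\alpha_m(u)\to\alpha(u),\qquad\alpha_m'(u)=m\{\alpha(u+1/m)-\alpha(u)\}\to\alpha'(u).
$$

By bounded convergence, the corresponding integrands on the right of (2) tend to $G(\Phi\omega)D(\omega)$ for every $\omega$. They are dominated by $D^*\sup|G|$, so (2) holds for $\alpha$. □

PROOF OF THEOREM 1. The index $N$ of (4) is finite because $U>0$. Since $1/n!$ is nonincreasing, $\Gamma_n=\{N>n\}$.

(i) We have $\Gamma_{2k}\setminus\Gamma_{2k+1}=\{N=2k+1\}$. Hence

$$
E=\{N\text{ is odd}\},\qquad E_{2n+1}=E\cap\{N\le2n+1\},\qquad E_{2n+2}=E\cup\{N>2n+2\},\tag{8}
$$

which proves (i).

(ii) The rectangle $(0,T)\times(0,1/T)$ has area $1$, and the part of it below the graph of $\phi\circ\omega$ has area $H=H(\omega)$. By independence,

$$
\mathrm P[N>n\mid\omega]=\frac{H^n}{n!},\qquad n\ge0.\tag{9}
$$

Therefore

$$
\mathrm P[N\text{ is odd}\mid\omega]=\sum_{k\ge0}\Big(\frac{H^{2k}}{(2k)!}-\frac{H^{2k+1}}{(2k+1)!}\Big)=e^{-H}.
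$$

(iii) By definition, $e^{A(\omega(T))-H(\omega)}=e^{k_1T}D(\omega)$. Put $\varepsilon=c^{-1}\sqrt{2\pi T}\,e^{k_1T}$. Then (ii), (3) and Proposition 3 give, in turn,

$$
\mathrm P[\omega\in F,\ I=1]=\int_Fe^{-H}\,d\mathbb Z=\varepsilon\int_FD\,d\mathbb W=\varepsilon\,\mathbb Q(F).
$$

Taking $F=C$ and using $H\le1$ shows that $\varepsilon\ge e^{-1}$. The last assertion follows from Proposition 1. □

## REFERENCES

[1] BESKOS, A., PAPASPILIOPOULOS, O. and ROBERTS, G. O. (2006). Retrospective exact simulation of diffusion sample paths with applications. *Bernoulli* **12** 1077–1098.

[2] BESKOS, A. and ROBERTS, G. O. (2005). Exact simulation of diffusions. *Ann. Appl. Probab.* **15** 2422–2444. arXiv:math/0602523.

[3] BLANCHET, J., JIN, J. and LIU, H. (2026). Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.

[4] CAMERON, R. H. and MARTIN, W. T. (1949). The transformation of Wiener integrals by nonlinear transformations. *Trans. Amer. Math. Soc.* **66** 253–283.

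[5] CANONNE, C. L., KAMATH, G. and STEINKE, T. (2020). The discrete Gaussian for differential privacy. In *Advances in Neural Information Processing Systems* **33**.

[6] CUGLIANDOLO, L. F., LECOMTE, V. and VAN WIJLAND, F. (2018). Building a path-integral calculus: A covariant discretization approach. arXiv:1806.09486.

[7] FORSYTHE, G. E. (1972). Von Neumann's comparison method for random sampling from the normal and other distributions. *Math. Comp.* **26** 817–826.

[8] KADOH, D., KAMEI, T. and SO, H. (2019). Numerical analyses of $\mathcal N=2$ supersymmetric quantum mechanics with cyclic Leibniz rule on lattice. arXiv:1904.09275.

[9] ŁATUSZYŃSKI, K., KOSMIDIS, I., PAPASPILIOPOULOS, O. and ROBERTS, G. O. (2011). Simulating events of unknown probabilities via reverse time martingales. *Random Structures Algorithms* **38** 441–452. arXiv:0907.4018.

[10] MCLACHLAN, R. I., QUISPEL, G. R. W. and ROBIDOUX, N. (1999). Geometric integration using discrete gradients. *Philos. Trans. Roy. Soc. London Ser. A* **357** 1021–1045.

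[11] PEI, X., KIM, M. and RAO, V. (2026). Exact Gibbs sampling for stochastic differential equations with gradient drift and constant diffusion. arXiv:2602.00512.

[12] VON NEUMANN, J. (1951). Various techniques used in connection with random digits. *National Bureau of Standards Applied Mathematics Series* **12** 36–38.
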